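# Three-body repulsion in a trapped dipolar Bose gas at finite temperature: a many-body derivation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the free energy of a dilute Bose gas with three-body repulsion at temperatures of the order of the condensation temperature. Matching upper and lower bounds are proved from the many-body Hamiltonian, without treating the three-body force in the Born approximation. For a harmonically trapped gas with an additional pair repulsion and a long-range dipolar field, we deduce closed formulas for the transition temperature and the condensed fraction. The first decreases linearly with the three-body coupling, and the second with its fourth root.

## I. Introduction

Interactions move the point at which a trapped Bose gas condenses. The mean-field shift due to contact forces was computed by Giorgini, Pitaevskii and Stringari [1], and that due to dipole-dipole interactions (DDI) by Glaum *et al.* [2]. Both have been measured [3,4].

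Three-body interactions (TBI) can be engineered in cold gases [5], and their strength at low energy is described by a scattering hypervolume [6]. Boudjemâa [7] solved Hartree-Fock-Bogoliubov (HFB) equations numerically for a dipolar gas in a pancake trap. He found that TBI reduce the condensed fraction and the transition temperature. Hu *et al.* [8] used HFB-Popov theory for TBI combined with a pair attraction. These are mean-field calculations with a contact coupling.

On the rigorous side, Seiringer [9] and Yin [10] obtained the free energy of the dilute gas with pair forces, and the upper bound has recently been refined [11]. Deuchert and Seiringer [12] proved a negative temperature shift for trapped bosons with long-range pair forces, where exchange plays no role. For TBI, Nam, Ricaud and Triay [13] found the ground-state energy, a result since extended in several directions [14]. Three-body Gibbs states have been treated in a mean-field limit [15]. To our knowledge, the dilute gas with TBI has not been treated rigorously at finite temperature.

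This paper fills that gap. Let $g_2$ be the pair coupling, $g_3$ the three-body scattering amplitude, $\lambda$ the thermal wavelength and $\rho_0$ the condensate density of the ideal gas. We prove that, to leading order in the dilute limit,
$$f-f_0=\frac{g_2}{2}(2\rho^2-\rho_0^2)+\frac{g_3}{6}(6\rho^3-9\rho\rho_0^2+4\rho_0^3).\tag{1}$$
The cubic polynomial is the one that governs recombination losses [16]. What is new is the proof that it gives the free energy, with the full scattering amplitude as coefficient. In a harmonic trap we then obtain
$$\frac{\Delta T_c}{T_c^0}\simeq-0.857\,\frac{2g_2+Ag_{dd}}{\lambda^3k_BT}-8.115\,\frac{g_3}{\lambda^6k_BT},\tag{2}$$
$$\frac{N_0}{N}\simeq1-t^3-1.895\,t^{3/2}(1-t^3)^{1/2}\Big(\frac{g_3}{\lambda^6k_BT}\Big)^{1/4}.\tag{3}$$
Here $t=T/T_c^0<1$, $g_{dd}=C_{dd}/3$, and $A$ is a trap anisotropy factor.

Two qualifications apply to (2) and (3). The DDI are smoothed over a fraction of the cloud size, which is sent to zero last. The condensate is identified with the density in excess of the saturated thermal density, and we do not prove macroscopic occupation of a single orbital.

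Section II defines the model and proves (1). Section III derives and discusses (2) and (3). Section IV concludes.

## II. Many-body model with three-body forces

### A. Hamiltonian and equation of state

We set $\hbar=2m=k_BT=1$, so that $\lambda=\sqrt{4\pi}$ and the critical density is $\rho_c=\zeta(3/2)/\lambda^3$. Consider
$$H=-\sum_i\Delta_i+\sum_{i<j}v_a(x_i-x_j)+\sum_{i<j<k}w_a(x_i,x_j,x_k),\tag{4}$$
with $v_a(x)=a\,v(x/a)$ and $w_a(X)=a^{-2}w(X/a)$.

The potentials $v,w\ge0$ are bounded, symmetric under exchange of particles and translation invariant. They vanish when two of the particles are more than a unit distance apart. We assume that $w$ exceeds a positive constant when all three particles are close enough.

For $X=(x_1,x_2,x_3)$, let $c$ be the centre of mass and $r=(x_2-x_1,x_3-x_1)$. Then $dX=dc\,dr$, and we write $|r|^2=\sum_i|x_i-c|^2$. Define $g=\int v$ and
$$b=\inf_{\varphi(r)\to1}\int\Big(\sum_i|\nabla_i\varphi|^2+w\varphi^2\Big)dr>0.\tag{5}$$
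We use the following facts from Ref. [13].

- The minimizer $\varphi_*$ solves $-\Delta\varphi_*+w\varphi_*=0$, and $b=\int w\varphi_*\,dr$.
- It obeys $|1-\varphi_*|\le C(1+|r|)^{-4}$ and $|\nabla\varphi_*|\le C(1+|r|)^{-5}$.
- For $v=0$, the ground-state energy density is $a^4b\rho^3(1+o(1))/6$ as $a^3\rho\to0$.

With $\varepsilon=a^4$, the couplings are $g_2=\varepsilon g$ and $g_3=\varepsilon b$. The scaling of $v$ makes the two interaction energies comparable. For $v=0$, the limit $a\to0$ is the low-density limit of a fixed potential at fixed $T/T_c^0$.

Let $f_a(\rho)$ be the free energy density in the thermodynamic limit. For nonnegative finite-range forces it exists and is convex. It is the same for periodic and Dirichlet boundary conditions, and for fixed or mean particle number [17].

The ideal gas has free energy $f_0$, chemical potential $\mu_0\le0$ and occupations $\gamma_0(p)=(e^{p^2-\mu_0}-1)^{-1}$. Put $\rho_0=(\rho-\rho_c)_+$ and $\tilde n=\rho-\rho_0$. A centred complex Gaussian $\xi$ with $\mathbb E|\xi|^2=\tilde n$ satisfies
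$$\begin{aligned}\mathbb E|Z+\xi|^4&=|Z|^4+4|Z|^2\tilde n+2\tilde n^2,\\ \mathbb E|Z+\xi|^6&=|Z|^6+9|Z|^4\tilde n+18|Z|^2\tilde n^2+6\tilde n^3\end{aligned}\tag{6}$$
for fixed $Z\in\mathbb C$. At $|Z|^2=\rho_0$ these are the two polynomials in (1).

**Theorem 1.** *As $a\to0$, uniformly for $\rho$ in bounded intervals,*
$$f_a(\rho)=f_0(\rho)+\varepsilon e(\rho)+o(\varepsilon),\qquad e=\frac g2(2\rho^2-\rho_0^2)+\frac b6(6\rho^3-9\rho\rho_0^2+4\rho_0^3).\tag{7}$$
*The momentum distribution of the periodic Gibbs state converges weakly to $\gamma_0(p)\,dp/(2\pi)^3+\rho_0\delta$, the thermodynamic limit being taken first.*

The proof borrows several ideas. A Dyson lemma that spends only high momenta comes from Ref. [18]. Relative entropy and a classical treatment of the low modes are used in Ref. [9]. Unitary correlations with a local number cutoff, and compactly supported momentum cutoffs, appear in Ref. [11].

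We work on a torus of side $L$. For each $a$, we take $L$ so large that finite-size corrections are $o(\varepsilon)$.

### B. Upper bound

Let $\Gamma_0$ be the ideal thermal state of the modes $p\ne0$, with the zero mode in a coherent state of density $\rho_0$. It is a mixture of coherent states with wave function $\Phi=\sqrt{\rho_0}+\xi(x)$, where $\xi$ is a smooth Gaussian field. All moments of the local suprema of $|\Phi|$ and $|\nabla\Phi|$ are bounded uniformly in $L$. Using $\Gamma_0$ as a trial state gives, for bounded $\rho$,
$$0\le f_a-f_0\le C\varepsilon\rho^2.\tag{8}$$
For uniformity it therefore suffices to let $\rho$ depend on $a$ and tend to a positive limit. We suppress this dependence.

We now add correlations by a unitary map, which leaves the entropy and particle number unchanged. Measure lengths temporarily in units of $a$. Tile the torus by cells $\Lambda$ of large fixed side $M$, and let $\Lambda'$ be the concentric cube of side $M-4$.

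Given $\delta>0$, there is a smooth, real, symmetric function $\chi$ supported in $\Lambda'^3$ such that $\varphi=1-\chi$ obeys
$$\int_{\Lambda^3}(\varphi^2-1)=0,\qquad \int_{\Lambda^3}(|\nabla\varphi|^2+w\varphi^2)\le(b+\delta)M^3+C_\delta M^2.\tag{9}$$
To construct it, take a near-minimizer of (5) that equals 1 outside a compact set. Cut off its deviation from 1 in the variable $c$ near $\partial\Lambda$. This gives the energy bound and leaves $\int(\varphi^2-1)=O(M^3)$. Cancel the latter by adding $s\beta(X/M)$, where $\beta\ge0$ is a fixed symmetric bump supported away from the boundary and from $x_1=x_2=x_3$. This requires $s=O(M^{-6})$ and costs energy $O(M^{-5})$.

Let $\Pi$ be the projection onto $\chi$. The first condition in (9) reads $2\int\chi=\int\chi^2$. Hence the reflection $1-2\Pi$ maps the constant function 1 to $\varphi$.

Choose a smooth $\theta$ with values in $[0,1]$ that vanishes on $\Lambda'$, and equals 1 outside $\Lambda$ and within unit distance of $\partial\Lambda$. Summing over triples $I$ of particles, set
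$$\mathcal U_\Lambda=1+\sum_I(e^{i\pi\tau_I}-1)\Pi_I,\qquad \tau_I=\prod_{l\notin I}\theta(x_l).\tag{10}$$
The term $I$ acts only when the particles in $\Lambda'$ are exactly those of $I$. Different terms thus act on orthogonal subspaces, and $\mathcal U_\Lambda$ is unitary. It preserves $H^1$ and Bose symmetry, and acts only on the Fock space of $\Lambda$. Our trial state is $\Gamma_0$ conjugated by $\prod_\Lambda\mathcal U_\Lambda$.

Return to the original units. Interactions between different cells involve only particles within distance $a$ of a cell boundary. They commute with every $\mathcal U_\Lambda$ and contribute at most $C\varepsilon/M$ per unit volume.

Within a cell, consider one coherent state $\Phi$. The particle number $m$ is Poisson distributed with mean $O(a^3)$. The constants below depend on $M$ and $\delta$, and polynomially on the local suprema of $|\Phi|$ and $|\nabla\Phi|$.

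- For $m\le2$, nothing changes.
- For $m=3$, we have $\mathcal U_\Lambda=1-2\Pi$. Write $\Phi^{\otimes3}$ as the constant $\Phi(x_\Lambda)^3$ plus a remainder of size $O(a)$ with bounded gradient. The image of the constant has energy $O(a^7)$, and that of the remainder $O(a^9)$. By (9), this sector contributes at most $\frac16|\Phi(x_\Lambda)|^6a^7[(b+\delta)M^3+C_\delta M^2]+O(a^8)$.
- For $m\ge4$, differentiation of (10) gives $\|\nabla\mathcal U_\Lambda\Psi\|\le Cm^4(\|\nabla\Psi\|+a^{-1}\|\Psi\|)$. The potentials are at most $Cm^3a^{-2}$. These sectors contribute $O(a^{10})$ in total.

Divide by the cell volume $M^3a^3$ and average over $\Phi$. The pair energy of $\Gamma_0$ is $\frac12\varepsilon g\,\mathbb E|\Phi|^4+o(\varepsilon)$. Letting $a\to0$, then $M\to\infty$, then $\delta\to0$, and using (6), proves the upper bound in (7).

The same construction applies to the single coherent state $\Phi=\sqrt\rho$. There is then no remainder, and the sectors $m\ge4$ contribute $O(a^7\rho^4)$ per unit volume. Thus
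$$f_a(\rho)\le\tfrac16\varepsilon b\rho^3(1+o(1))\quad\text{if }\rho\to\infty\text{ and }a^3\rho\to0.\tag{11}$$

### C. Lower bound

Let $\Gamma$ be the canonical Gibbs state, which is translation invariant, and let $\gamma(p)$ be its occupation numbers. Denote its interaction energy densities by $\mathcal W_2$ and $\mathcal W_3$. For an operator $O$, write $\|O\|^2=\operatorname{Tr}\Gamma O^*O$. Fields written without an argument are evaluated at the origin.

**Step 1: A priori bounds.** The entropy of $\Gamma$ is at most the sum of the thermal entropies of modes with occupations $\gamma(p)$. Minimizing mode by mode gives
$$f_a-f_0\ge\mathcal W_2+\mathcal W_3+\frac1{L^3}\sum_p\tau(p)\gamma(p)+\int\frac{dp}{(2\pi)^3}\ln\frac{1-e^{\mu_0-p^2+\tau}}{1-e^{\mu_0-p^2}}-o(\varepsilon)\tag{12}$$
for continuous $\tau$ with $|\tau(p)|\le(1-\eta)p^2$. The zero mode has entropy only $O(\ln N)$. For $\tau\ge0$, the logarithm is at least $-\tau/(e^{\eta p^2}-1)$.

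With (8), the choice $\tau=p^2/2$ shows that the field operator obeys $\|\nabla\psi\|\le C$. Next take $\tau=\pm s\tau_1$, with $\tau_1$ compactly supported away from zero, and let $a\to0$ and then $s\to0$. This proves the assertion on the momentum distribution.

Choose a smooth even $h$ supported in $|x|\le1/22$, with $0\le\hat h\le\hat h(0)=1$. For $k$ a power of 2, define
$$1-\hat j_k(p)=(1-\hat h(p/k))^{11},\qquad\psi_k=j_k*\psi.$$
Then $j_k$ is smooth and supported in $|x|\le1/(2k)$. It satisfies $\|j_k\|_1\le C$ and $J:=\|j_k\|_2^2=Ck^3$, and $0\le1-\hat j_k\le\min(1,C|p/k|^{22})$.

Taking $\tau=p^2(1-\hat j_k)^2/2$ in (12) gives
$$\|\nabla(\psi-\psi_k)\|+\|\psi-\psi_k\|\le C(a^2+k^{-22}).\tag{13}$$
For the second norm, the modes $|p|\le1$ are bounded directly using $\|\psi\|^2=\rho$.

Let $K$ be a power of 2 with $a^{-1/10}\le K<2a^{-1/10}$. Put $\psi_<=\psi_K$, $\psi_>=\psi-\psi_K$ and $\mathcal T=\|\nabla\psi_>\|^2$. Since $K^{-44}=o(\varepsilon)$, we have $\|\psi_>\|\le Ca^2$. For each fixed $\eta>0$, (12) also gives
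$$f_a-f_0\ge(1-\eta)(\mathcal T+\mathcal W_3+\mathcal W_2)-o(\varepsilon).\tag{14}$$

**Step 2: Eliminating short distances.** Fix $k\ge2$, and put $\ell=k^{10}$ and $R=a^{1/2}$. Let $N_s$ count the particles in the ball $B_s$ about the origin. Define
$$Q_\ell=\frac{\ell}{N_1+\ell},\qquad q(m)=\sqrt{\frac2{(m+1)(m+2)}},\qquad Q=\min\{Q_\ell,q(N_{4R})\}.$$
A product of $m\le3$ annihilators, smeared with a kernel $\kappa$ supported in $B_1^m$, obeys
$$\|Q_\ell^{m/2}\psi^m(\kappa)O\|\le\ell^{m/2}\|\kappa\|_2\|O\|.\tag{15}$$
This follows from the Schwarz inequality and $(N_1+1)\cdots(N_1+m)\le(N_1+\ell)^m$.

Set $\varphi=1-\vartheta(|r|/R)\,[1-\varphi_*(r/a)]$, where $\vartheta$ is smooth, equals 1 on $[0,\frac12]$ and vanishes beyond 1. The function $u=-\Delta\varphi+w_a\varphi$ is supported in $R/2\le|r|\le R$, and
$$|u|\le C\varepsilon R^{-6},\qquad\int u\,dr=\varepsilon b,\qquad|\nabla\varphi|\le\frac{C\varepsilon}{(a+|r|)^5}.$$
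Moreover $\int(|\nabla\varphi|^2+w_a\varphi^2)\,dr=\int u\varphi\,dr=\varepsilon b(1+o(1))$.

Let $\alpha(c)\le CR^{-3}$ be a smooth probability density on $B_R$, and put $G(X)=Q\psi(x_1)\psi(x_2)\psi(x_3)$. Split $\nabla_iG=G_i^>+G_i^<$ by writing $\nabla\psi(x_i)=\nabla\psi_>(x_i)+\nabla\psi_<(x_i)$. Since $\sum_i\nabla_i\varphi=0$, integration by parts produces no derivative of $\alpha$:
$$\int\alpha uG\,dX=\int\alpha\Big(\sum_i\nabla_i\varphi\cdot G_i^>+w_a\varphi G\Big)dX+\int\alpha\sum_i\nabla_i\varphi\cdot G_i^<\,dX.\tag{16}$$
All integrands are supported in $|r|\le R$. We estimate the three integrals in turn.

*First term on the right.* The ball $B$ of radius $2R$ about $x_1$ contains $x_2$ and $x_3$, and lies in $B_{4R}$. Hence $Q\le q(N_B)$. The weight $q$ was chosen so that
$$\int_{B^2}\|q(N_B)\psi(x_2)\psi(x_3)O\|^2dx_2dx_3\le2\|O\|^2.$$
With $O=\nabla\psi_>(x_1)$, translation invariance gives
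$$\int_{|r|\le R}\alpha\Big(\sum_i\|G_i^>\|^2+w_a\|G\|^2\Big)dX\le6(\mathcal T+\mathcal W_3).$$
By the Schwarz inequality, the first term has squared norm at most $6\varepsilon b(1+o(1))(\mathcal T+\mathcal W_3)$.

*Second term on the right.* For $i=1$, write
$$\psi(x_2)\psi(x_3)=\psi_<(x_2)\psi_<(x_3)+\psi_>(x_2)\psi_<(x_3)+\psi(x_2)\psi_>(x_3).$$
Apply (15) to two of the three fields and let the remaining one act directly on the state. The first piece is at most
$$C\ell K^3\|\nabla\psi_<\|\,\|\alpha\nabla\varphi\|_1\le C\ell\varepsilon K^3R=o(\varepsilon).$$
For the last piece, the $L^2(dx_2)$ norm of $\alpha\nabla\varphi$ is at most $C\varepsilon R^{-3}(a+|x_1-x_3|)^{-7/2}$. Its integral over $x_1,x_3\in B_{2R}$ is at most $C\varepsilon a^{-1/2}$. This piece is therefore bounded by
$$C\ell\|\nabla j_K\|_2\,\|\psi_>\|\,\varepsilon a^{-1/2}\le C\ell\varepsilon K^{5/2}a^{3/2}=o(\varepsilon).$$
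The middle piece obeys the same bound, because $\|j_K\|_1\le C$.

*Left side.* Replacing each $\psi$ by $\psi_<$ costs $C\ell\varepsilon R^{-3}a^2=o(\varepsilon)$, by (15). Moving the three arguments to the origin costs $C\ell\varepsilon K^3R=o(\varepsilon)$. So the left side equals $\varepsilon b\,Q\psi_K^3$ up to a term of norm $o(\varepsilon)$.

We now pass from $K$ to the fixed scale $k$. By (13) and (15),
$$\|Q(\psi_{2k'}^3-\psi_{k'}^3)\|\le C\ell k'^3(a^2+k'^{-22}).$$
Summing over dyadic $k'$ from $k$ to $K/2$ gives $Ck^{-9}+o(1)$, with $C$ independent of $k$.

It remains to replace $Q$ by $Q_\ell$. Where $Q\ne Q_\ell$, we have $N_{4R}\ge1$ and $Q_\ell>q(N_{4R})\ge1/(3N_{4R})$. Hence $(Q_\ell-Q)^2\le3N_{4R}Q_\ell^3$. Write $N_{4R}$ as an integral of $\psi^*\psi$ and commute $\psi$ to the right. Then (15) gives $\|(Q_\ell-Q)\psi_k^3\|^2\le C\ell^3J^3R^3=o(1)$. Altogether,
$$\|Q_\ell\psi_k^3\|\le\Big(\frac{6(\mathcal T+\mathcal W_3)}{\varepsilon b}\Big)^{1/2}+Ck^{-9}+o(1).\tag{17}$$

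The pair term is simpler. The Schwarz inequality gives $\|Q_\ell\psi(v_a)\psi\|^2\le2\varepsilon g\mathcal W_2$, where $\psi(v_a)=\int v_a\psi$. Replacing the last field by $\psi_<$ costs $C\ell\|v_a\|_2a^2=O(\varepsilon a^{1/2})$. Replacing $\psi(v_a)$ by $\varepsilon g\psi_<$ then costs $C\ell\varepsilon K^{3/2}(a^2+a)$. The same dyadic sum yields
$$\sqrt g\,\|Q_\ell\psi_k^2\|\le(2\mathcal W_2/\varepsilon)^{1/2}+Ck^{-9}+o(1).\tag{18}$$

**Step 3: The local state.** Let $\Gamma_{\rm low}$ be the restriction of $\Gamma$ to the modes $|p|\le a$. Let $\Gamma'$ be its product with the ideal grand-canonical state of the other modes at chemical potential $\mu_0$. Writing out the relative entropy and using $\mathcal W_2,\mathcal W_3\ge0$, we find
$$S(\Gamma|\Gamma')\le L^3(f_a-f_0+o(\varepsilon))+S(\Gamma_{\rm low})\le CL^3a^3\ln(1/a).$$
The last step uses (8) and the fact that $O(a^3L^3)$ modes hold at most $N$ particles.

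Perform the coherent-state (Husimi) measurement on every mode, with outcomes $z_p$. This does not increase relative entropy. Put
$$z(x)=L^{-3/2}\sum_p\hat j_k(p)z_pe^{ipx},\qquad z_{\rm low}=L^{-3/2}\sum_{|p|\le a}z_p.$$
The low-mode outcomes have the same law in both states. Under $\Gamma'$ the other outcomes are independent Gaussians, with variances $1+\gamma_0(p)\le2a^{-2}$.

If $F$ is 1-Lipschitz on $\mathbb C$, then $Y=\int F(z(x))\,dx$ is Lipschitz in the outcomes with constant $L^{3/2}$. Let $\bar Y$ be its conditional mean under $\Gamma'$, given the low modes. Gaussian concentration [19] gives
$$\ln\mathbb E'e^{s(Y-\bar Y)}\le Cs^2L^3a^{-2}.$$
Insert this in the entropy inequality $s\,\mathbb E(Y-\bar Y)\le S(\Gamma|\Gamma')+\ln\mathbb E'e^{s(Y-\bar Y)}$ and optimize over real $s$. By translation invariance,
$$|\mathbb EF(z(0))-\mathbb E'F(z(0))|\le C\sqrt{a\ln(1/a)}\to0.$$

Take a sequence $a\to0$ realizing the lower limit of $(f_a-f_0)/\varepsilon$. Since $\mathbb E|z_{\rm low}|^2\le\rho+Ca^3$, a subsequence of $z_{\rm low}$ converges in law to some $Z$ that does not depend on $k$. Then $z(0)$ converges in law to $Z$ plus an independent Gaussian of variance $J+\tilde n_k$. Here $\tilde n_k=\int\hat j_k^2\gamma_0\,dp/(2\pi)^3$, which tends to $\tilde n$ as $k\to\infty$.

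Now $z(0)/\sqrt J$ is the Husimi variable of the single mode $j_k$. States of one mode with bounded mean occupation are precompact in trace norm, and the Husimi function determines the state. The state of this mode therefore converges to the mixture of coherent states with amplitude $(Z+\xi_k)/\sqrt J$. The Gaussian $\xi_k$ is independent of $Z$ and has variance $\tilde n_k$. For the occupation number $n_k=\psi_k^*\psi_k/J$, this means
$$m!\,J^m\operatorname{Prob}(n_k=m)\to\mathbb E\big[|Z+\xi_k|^{2m}e^{-|Z+\xi_k|^2/J}\big].\tag{19}$$

**Step 4: No loss of density.** We must exclude that the condensate hides in rare, very dense regions. The operators $n_k\le N_1$ commute, and
$$\|Q_\ell\psi_k^m\|^2\ge J^m\langle n_k(n_k-1)\cdots(n_k-m+1)Q_\ell^2\rangle.\tag{20}$$
For $m=3$ and small $a$, the left side is bounded by a constant independent of $k$, by (8), (14) and (17). Restricting to $n_k>\ell$ gives $J^3\langle n_k^3N_1^{-2}\mathbf 1_{n_k>\ell}\rangle\le C\ell^{-2}$. By Hölder's inequality,
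$$J\langle n_k\mathbf 1_{n_k>\ell}\rangle\le C\ell^{-2/3}\langle N_1\rangle^{2/3}\le C\ell^{-2/3}.$$
The bounded part $n_k\mathbf 1_{n_k\le\ell}$ passes to the limit, so
$$\mathbb E|Z|^2+\tilde n_k\ge\liminf_{a\to0}\|\psi_k\|^2-C\ell^{-2/3}.$$
Using (13) and letting $k\to\infty$, we conclude that $\mathbb E|Z|^2\ge\rho_0$.

Finally, keep only $n_k=m$ in (20) and use $Q_\ell^2\ge1-2N_1/\ell$. The error is $CJ^m/\ell=O(1/k)$. Combine (14) with (17)–(19), and let $a\to0$, then $k\to\infty$, then $\eta\to0$. Fatou's lemma gives
$$\liminf\frac{f_a-f_0}{\varepsilon}\ge\frac g2\,\mathbb E|Z+\xi|^4+\frac b6\,\mathbb E|Z+\xi|^6.$$
The polynomials (6) are increasing and convex in $|Z|^2$. By Jensen's inequality the right side is at least $e(\rho)$. This proves Theorem 1. ∎

## III. Results for the trapped gas

### A. Thermodynamic limit

Let $U(x)=\sum_i\omega_i^2x_i^2/4$ and $\bar\omega^3=\omega_1\omega_2\omega_3$. We consider
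$$H_L=H+\sum_iU(x_i/L)+\frac{\varepsilon}{L^3}\sum_{i<j}V_\sigma\Big(\frac{x_i-x_j}{L}\Big),\qquad\hat V_\sigma(k)=g_d\Big(\frac{3k_z^2}{k^2}-1\Big)e^{-\sigma^2k^2}.\tag{21}$$
The trap frequencies are $\omega_i/L$. The last term is the dipolar potential of strength $g_{dd}=\varepsilon g_d$, smoothed over the length $\sigma L$. As in Ref. [7], dipolar exchange is then absent. We write $P_a(\mu)=\sup_\rho[\mu\rho-f_a(\rho)]$ for the homogeneous pressure.

**Proposition 2.** *Fix $a$ and $\sigma$, and let $N/L^3\to\nu$. The free energy of $H_L$, divided by $L^3$, tends to the minimum of*
$$\mathcal E[n]=\int\Big(f_a(n)+Un+\frac\varepsilon2\,n\,V_\sigma*n\Big)dx\tag{22}$$
*over $n\ge0$ with $\int n=\nu$. The empirical density $L^{-3}\sum_i\delta(x-x_i/L)$ approaches the set of minimizers weakly, in probability.*

*Proof.* We follow the cell method of Ref. [20]. Since $w$ is positive near the origin, $f_a$ grows superlinearly. Also $f_a(n)+Un/2\ge-P_0(-U/2)$, which is integrable. Hence $\mathcal E$ is weakly lower semicontinuous, with weakly compact sublevel sets in $L^1$.

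For the upper bound, approximate a minimizer by a step function on finitely many cubes. Fill the corresponding cubes of the physical system with Dirichlet Gibbs states separated by corridors.

For the lower bound, divide $[-ML,ML]^3$ into cubes of side $\delta L$, and regard the exterior as one more region. Choose functions $\chi_\alpha$ supported within $\sqrt L$ of these regions, with $\sum\chi_\alpha^2=1$ and $\sum|\nabla\chi_\alpha|^2\le C/L$. The map $\phi\mapsto(\chi_\alpha\phi)_\alpha$ is an isometry. Applied to all particles, it preserves entropy and raises the kinetic energy by at most $CN/L$. Dropping the short-range interactions between different labels lowers the energy.

The partition function is thus at most $e^{o(L^3)}$ times a sum of polynomially many Dirichlet partition functions, indexed by the occupations $N_\alpha$. In the interior, the trap and dipolar energies depend only on the $N_\alpha$, up to $C_M\delta L^3$. In the exterior, use half of $U$ in the Golden-Thompson inequality and bound the other half by its minimum. Its free energy, including dipolar terms, is then at least $(cM^2-C)N_{\rm ext}-Ce^{-cM^2}L^3$.

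The largest term therefore defines a step function of mass $\nu-O(M^{-2})$. Letting $\delta\to0$ and then $M\to\infty$ gives the lower bound.

The same proof applies after adding $-sL^3d$ to $H_L$, where $d$ is the bounded-Lipschitz distance of the empirical density from the minimizers. The Gibbs variational principle then gives
$$s\limsup\langle d\rangle\le\min\mathcal E-\min(\mathcal E-sd).$$
By compactness the right side is $o(s)$ as $s\to0$, so $\langle d\rangle\to0$. ∎

Every minimizer $n_a$ also minimizes the convex functional obtained by linearizing the dipolar term. So for some $\mu$,
$$n_a(x)\in\partial P_a(\mu-U(x)-\varepsilon D(x)),\qquad D=V_\sigma*n_a,\tag{23}$$
almost everywhere, where $\partial$ denotes the subdifferential. Both $D$ and $\nabla D$ are bounded uniformly in $a$.

### B. Transition temperature and condensed fraction

The critical ideal cloud has density $n_{\rm id}=\lambda^{-3}\mathrm{Li}_{3/2}(e^{-U})$ and mass $\nu_0=\zeta(3)/\bar\omega^3$. Its derivative with respect to the chemical potential is $n'=\lambda^{-3}\mathrm{Li}_{1/2}(e^{-U})$, with $\int n'=\zeta(2)/\bar\omega^3$. Put $D_0=V_\sigma*n_{\rm id}$ and
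$$s_c=\frac1{\nu_0}\int n'\,\big[e'(\rho_c)-e'(n_{\rm id})+D_0(0)-D_0(x)\big]\,dx.\tag{24}$$

**Theorem 3.** *Fix $\sigma$ and let $a\to0$. The following hold for any choice of minimizers $n_a$.*

*(a) If $\nu=\nu_0(1+\varepsilon s)$, then $n_a(\sqrt\varepsilon\,y)\to\rho_c+n_0(y)$ locally uniformly, where $n_0\ge0$ solves*
$$(g+3b\rho_c)\,n_0+\frac b2n_0^2=\Big[\frac{\zeta(3)}{\zeta(2)}(s-s_c)-U(y)\Big]_+.\tag{25}$$
*A condensate peak is thus present for $s>s_c$. For $s\le s_c$ one has $\limsup\|n_a\|_\infty\le\rho_c$.*

*(b) If $\nu>\nu_0$ is fixed, then*
$$\int(n_a-\rho_c)_+=\nu-\nu_0-\frac{\zeta(2)}{\bar\omega^3}\Big(\frac{\varepsilon b}2\Big)^{1/4}\Big[\frac{(\nu-\nu_0)\bar\omega^3}{2\pi^2}\Big]^{1/2}+o(\varepsilon^{1/4}).\tag{26}$$

*Proof of (a).* On $(\rho_c,\infty)$ the function $f_0$ is constant, so the convex functions $(f_a-f_0)/\varepsilon$ converge to $e$. Their derivatives then converge too. Below $\rho_c$, the derivatives of $f_a$ converge to $f_0'<0$. Consequently, locally uniformly in $m$,
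$$\partial P_a(\varepsilon m)\to\rho_c+n_0,\qquad(g+3b\rho_c)n_0+\tfrac b2n_0^2=[m-e'(\rho_c)]_+.\tag{27}$$

For $\mu'<0$ put $\rho(\mu')=P_0'(\mu')$. For bounded $m$, the maximizer defining $P_a(\mu'+\varepsilon m)$ tends to $\rho(\mu')$. Theorem 1 therefore gives
$$P_a(\mu'+\varepsilon m)=P_0(\mu')+\varepsilon\big[m\rho(\mu')-e(\rho(\mu'))\big]+o(\varepsilon).\tag{28}$$
By (8) and (27), for all $\mu'\le0$ the difference $P_a(\mu'+\varepsilon m)-P_0(\mu')$ is bounded by $C\varepsilon e^{\mu'}$, and the density by $Ce^{\mu'}$.

Theorem 1 does not control the density to order $\varepsilon$, so we express the particle number through the pressure. The field $x/2U$ has divergence $1/2U$, and its scalar product with $\nabla U$ is 1. Integrating the divergence of $xP_a/2U$ and using (23) gives the exact identity
$$\nu=\int\frac{P_a(\mu-U-\varepsilon D)-\varepsilon n_a\,x\cdot\nabla D}{2U}\,dx.\tag{29}$$
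The singularity at the origin is integrable.

Keep $D$ fixed and apply (28) and (29) to the profile with trial chemical potential $\varepsilon m$. Its mass is $\nu_0+\varepsilon[m\int n'+O(1)]$, with the last term asymptotically bounded independently of $m$. Mass is monotone in the chemical potential, so the true $\mu=\varepsilon m$ has bounded $m$.

It follows that $n_a\to n_{\rm id}$ in $L^1$, and that $D\to D_0$ uniformly together with its gradient. Dominated convergence in (29), followed by the same integration by parts in reverse, yields
$$\nu_0s=\int n'\,[m-D_0-e'(n_{\rm id})]\,dx+o(1).$$
Equivalently,
$$m-D_0(0)-e'(\rho_c)\to\frac{\zeta(3)}{\zeta(2)}(s-s_c).$$
Inserting this in (23) and (27) at $x=\sqrt\varepsilon\,y$ proves (25). The bound on $\|n_a\|_\infty$ follows from $U+\varepsilon D\ge\varepsilon D(0)-C\varepsilon^2$.

*Proof of (b).* Keep a fraction $\eta$ of the kinetic energy for the entropy, and bound the rest of $H$ by the ground-state energy of Ref. [13]. For $a^3\rho\to0$ this gives
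$$f_a(\rho)\ge-\eta^{-3/2}P_0(0)+\tfrac16(1-\eta)\varepsilon b\rho^3(1+o(1)).$$
Together with (11), it implies $\varepsilon^{1/8}f_a(\varepsilon^{-3/8}y)\to by^3/6$ for $y>0$. By convexity,
$$\varepsilon^{3/8}\partial P_a(\varepsilon^{1/4}m)\to(2m_+/b)^{1/2}\tag{30}$$
locally uniformly in $m$.

Extend $\rho(\mu')$ by $\rho_c$ for $\mu'\ge0$. Take difference quotients with step $\sqrt\varepsilon$ in the bound $|P_a-P_0|\le C\varepsilon e^{\mu'}$, valid for $\mu'\le0$. They show that any $n\in\partial P_a(\mu')$ has $\min(n,\rho_c)$ between the two values
$$\rho(\mu'\pm\sqrt\varepsilon)\pm C\sqrt\varepsilon\,e^{\min(\mu',0)}.$$
In particular, $n<\rho_c$ when $\mu'\le-2\sqrt\varepsilon$. For a profile (23) with $\mu=\varepsilon^{1/4}m$ and $m>0$, we obtain
$$\int\min(n,\rho_c)=\int\rho(\mu-U)\,dx+O(\sqrt\varepsilon)=\nu_0+\mu\,\frac{\zeta(2)}{\bar\omega^3}+o(\mu).\tag{31}$$
Rescaling $x=\varepsilon^{1/8}y$ and using (30) gives
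$$\int(n-\rho_c)_+\to\int\Big(\frac{2(m-U)_+}{b}\Big)^{1/2}dy=\frac{2\pi^2}{\bar\omega^3}\sqrt{\frac2b}\,m^2.$$
By monotonicity, the true $m$ tends to the value at which this equals $\nu-\nu_0$. Subtracting (31) from $\nu$ proves (26). ∎

### C. Discussion

Part (a) identifies the critical atom number as $N_c=N_c^0(1+\varepsilon s_c+o(\varepsilon))$. At fixed $N$ this corresponds to $\Delta T_c/T_c^0=-\varepsilon s_c/3$.

To evaluate (24), note that $e'(\rho)=2g\rho+3b\rho^2$ for $\rho\le\rho_c$. The Fourier transforms of $n_{\rm id}$ and $n'$ are positive functions of $\sum_ik_i^2/\omega_i^2$. As $\sigma\to0$, dominated convergence therefore gives $D_0(0)\to Ag_d\rho_c$ and $\int n'D_0\to Ag_d\int n'n_{\rm id}$, where
$$A=\int_{S^2}\frac{d\Omega}{4\pi}\Big(\frac{3\omega_z^2u_z^2}{\sum_i\omega_i^2u_i^2}-1\Big)\in(-1,2).$$
Expanding the polylogarithms and integrating the Gaussians, we find
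$$\frac{\Delta T_c}{T_c^0}=-\frac{\zeta(2)\zeta(\frac32)-\frac12S_2}{3\zeta(3)}\,\frac{2g_2+Ag_{dd}}{\lambda^3k_BT}-\frac{\zeta(2)\zeta(\frac32)^2-\frac13S_3}{\zeta(3)}\,\frac{g_3}{\lambda^6k_BT},\tag{32}$$
$$S_m=\frac1{\sqrt\pi}\int_0^\infty\frac{\mathrm{Li}_{3/2}(e^{-u})^m}{\sqrt u}\,du.$$
The values $S_2\approx2.417$ and $S_3\approx4.412$ give (2). With $g_2=4\pi\hbar^2a_s/m$, the first term becomes $-3.426\,(a_s/\lambda)(1+Ag_{dd}/2g_2)$, in agreement with Refs. [1,2].

The three-body term in (24) is $3b\nu_0^{-1}\int n'(\rho_c^2-n_{\rm id}^2)$, which is strictly positive. Since $b$ increases with $w$, strengthening the TBI lowers $T_c$ at this order for every trap shape and dipolar strength.

This shift comes entirely from the thermal self-energy $3g_3\tilde n^2$. That term is absent from the equations of Ref. [7], in which every occurrence of $g_3$ is multiplied by the condensate wave function. Our result thus confirms the sign reported there and supplies the term that fixes the size of the shift.

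For part (b), put $t^3=\nu_0/\nu$ and $N_0/N=\nu^{-1}\int(n_a-\rho_c)_+$. Then (26) reads
$$\frac{N_0}N=1-t^3-\frac{\zeta(2)}{\sqrt{\zeta(3)}}\,t^{3/2}(1-t^3)^{1/2}\Big(\frac{8g_3}{\pi\lambda^6k_BT}\Big)^{1/4}+o(\varepsilon^{1/4}),$$
which is (3). The exponent $1/4$ replaces the exponent $2/5$ known for pair forces [1]. Neither $g_2$ nor $g_{dd}$ appears at this order. In our scaling the three couplings are comparable at the thermal density, so the TBI dominate in the much denser condensate.

## IV. Conclusion

We have proved the finite-temperature equation of state of the dilute Bose gas with TBI. It extends the ground-state theorem of Ref. [13] through the condensation temperature and is the three-body counterpart of Refs. [9,10]. In a trap, it turns the numerical trends of Ref. [7] into asymptotically exact formulas that include short-range exchange and the full three-body scattering amplitude.

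The limits are taken in the order $L\to\infty$, $a\to0$, $\sigma\to0$. The results therefore do not describe short-wavelength dipolar instabilities or droplets. Hard-core three-body potentials, explicit error terms and the collective modes are not treated here.
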